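\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\zo}{{\{0,1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Probe}{{\sf Probe}}
\newcommand{\YES}{{\sf YES}}
\newcommand{\NO}{{\sf NO}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{The $r$-round query complexity of testing $k$-juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the query complexity of testing $k$-juntas for every number $r$ of rounds of adaptivity. It is $\widetilde\Theta\big(k(\sqrt k/\eps)^{1/r}+k/\eps\big)$ at proximity~$\eps$, and hence $\widetilde\Theta(k^{1+1/(2r)})$ for small constant~$\eps$.
The upper bound rests on a way of locating rare noise-sensitive inputs without spending a round on them, and the lower bound on functions with $r+1$ levels of variables, each of which hides the next.
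\end{abstract}

\section{Introduction}

A variable is \emph{relevant} to a function $f:\zo^n\to\zo$ if flipping it changes the value of $f$ on some input, and $f$ is a \emph{$k$-junta} if it has at most $k$ relevant variables. We call $f$ \emph{$\eps$-far} from $k$-juntas if it disagrees with each of them on at least an $\eps$ fraction of the inputs. This paper answers the following question:
\begin{quote}
An algorithm with oracle access to $f$ may submit $r$ batches of queries, and sees the answers to each batch before choosing the next. How many queries does it need in total to accept every $k$-junta and reject every function that is $\eps$-far from $k$-juntas, each with probability at least $2/3$?
\end{quote}
Write $q_r(k,\eps)$ for this number, in the worst case over $n$. The batches are called \emph{rounds}; thus $r=1$ is non-adaptive testing and $r=\infty$ is fully adaptive testing. Logarithms are to base~2, and a tilde hides factors polynomial in $\log(k/\eps)$.

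For the closely related class of $k$-parities, rounds make no asymptotic difference. Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf~\cite{bgmw} showed that the non-adaptive complexity is $\Theta(k\log k)$ when $n$ is large compared with $k$, and Sa\u{g}lam~\cite{saglam} extended the lower bound to adaptive testers. For juntas the two extremes are polynomially apart. One round requires $\widetilde\Theta(k^{3/2}/\eps)$ queries~\cite{blais08,cstwx}, whereas an adaptive tester needs only $O(k\log k+k/\eps)$~\cite{blais09}. These results leave open how much adaptivity is needed to get from one bound to the other, and even whether a second round helps.

We find the whole tradeoff. For all large $k$, all $2^{-k^{1/3}}\le\eps\le1/160$ and all $r\ge1$,
\begin{equation}\label{eq:main}
q_r(k,\eps)=\widetilde\Theta\left(k\Big(\frac{\sqrt k}{\eps}\Big)^{1/r}+\frac k\eps\right).
\end{equation}
For constant $\eps$, one, two, three, \dots\ rounds therefore take $k^{3/2},k^{5/4},k^{7/6},\dots$ queries up to logarithmic factors. Each additional round lowers the exponent, and $\Theta(\log k/\log\log k)$ rounds are necessary and sufficient for $\widetilde O(k)$ queries. Equation~\eqref{eq:main} also shows that the term $k/\eps$ in Blais's adaptive tester is nearly optimal.

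The exponent has a simple explanation. The variables that are hardest to account for have influence about $\eps/\sqrt k$, and they can be hidden behind variables of larger influence. With $\rho k$ queries, one round can lower the largest influence among the undiscovered variables by a factor of about $\rho$, and in general by no more. So we need $\rho^r\approx\sqrt k/\eps$. Section~\ref{sec:upper} gives the tester and Section~\ref{sec:lower} the matching lower bounds.

\paragraph{History and related work.}
Junta testing goes back to Fischer, Kindler, Ron, Safra and Samorodnitsky~\cite{fkrss}, who gave a non-adaptive tester with $\widetilde O(k^2/\eps)$ queries. Chockler and Gutfreund~\cite{cg} proved an adaptive lower bound of $\Omega(k)$, and Blais, Brody and Matulef~\cite{bbm} showed how to obtain such bounds from communication complexity. Servedio, Tan and Wright~\cite{stw} first separated adaptive from non-adaptive junta testing, and Chen, Servedio, Tan, Waingarten and Xie~\cite{cstwx} made the separation polynomial. The best previous adaptive lower bound that we know of is $\Omega(k\log k+1/\eps)$; see Bshouty and Haddad~\cite{bh} for a recent summary. They also show that $O(1/\eps)$ adaptive queries suffice once $\eps$ is small enough in terms of $k$, so some restriction on $\eps$ in~\eqref{eq:main} is necessary. The systematic study of rounds in property testing was begun by Canonne and Gur~\cite{canonnegur}, who proved hierarchy theorems for other properties. We are not aware of an earlier round--query tradeoff for juntas under the uniform distribution.

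Several ingredients below are borrowed. Identifying variables by testing random sets, as in Claim~\ref{clm:probe} and in our ``exact test'', follows~\cite{bgmw}. Treating a few heavy variables differently from many light ones, and counting the latter by sampling, follows~\cite{fkrss,blais08}. Discarding what has been found and sampling again resembles the filtering method for parallel algorithms~\cite{lmsv}. For $r=1$ our hard functions are a variant of those in~\cite{cstwx}, which is also the source of the idea of joining nearby queries by a spanning forest. Section~\ref{sec:adaptive} combines a known lower bound for support size~\cite{vv,wy} with the addressing reduction used for quantum junta testing in~\cite{as,abrw}. The main new ingredients are the use of scouts in Claim~\ref{clm:scout} and Lemma~\ref{lem:find}, and the multi-level construction and its analysis in Sections~\ref{sec:levels} and~\ref{sec:rounds}.

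\section{Upper bounds}\label{sec:upper}

The \emph{influence} $\Inf(S)$ of a set $S\subseteq[n]$ is the probability that $f(x)$ changes when $x$ is uniform and its bits in $S$ are redrawn uniformly. In terms of the Fourier coefficients of $F=(-1)^f$,
\begin{equation}\label{eq:fourier}
\Inf(S)=\frac12\sum_{T:\,T\cap S\ne\emptyset}\widehat F(T)^2,
\end{equation}
so influence is monotone and subadditive. If $f$ is $\eps$-far from $k$-juntas, then
\begin{equation}\label{eq:far}
\Inf([n]\setminus J)\ge\eps\quad\text{whenever }|J|\le k.
\end{equation}
Indeed, let $p$ be the expectation of $f$ given the bits in $J$. Rounding $p$ gives a junta with error $\E\min(p,1-p)\le\E[2p(1-p)]=\Inf([n]\setminus J)$.

Besides Hoeffding's inequality, we use the following Chernoff bounds for a sum $X$ of independent $[0,1]$-valued variables with mean $\mu$:
\begin{equation}\label{eq:chernoff}
\Pr[X\le\mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge2\nu]\le e^{-\nu/3}\ \text{ for }\nu\ge\mu .
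\end{equation}

We first show how to find the influential members of a family of disjoint sets $B_1,\dots,B_m\subseteq[n]$, called \emph{buckets}, and then reduce junta testing to this task. We identify buckets with their indices in $[m]$. A bucket is \emph{irrelevant} if it contains no relevant variable.

Draw $x,y\in\zo^n$ uniformly and independently. For $S\subseteq[m]$, let $g(S)$ be the value of $f$ on the input that equals $y$ on the buckets in $S$ and equals $x$ elsewhere. We call $g$ a \emph{random view}. Evaluating $g$ costs one query, and
$$\Pr[g(\emptyset)\ne g(\{v\})]=\Inf(B_v).$$
For $R\subseteq[m]$ put $g^R(S)=g(S\triangle R)$, and abbreviate $g^{\{v\}}$ to $g^v$. Passing from $g$ to $g^R$ swaps $x$ and $y$ on the buckets in $R$. Hence for fixed $R$, the view $g^R$ has the same distribution as $g$.

Let $U\subseteq[m]$; it will be the set of buckets not yet found. We write $S\sim U_p$ if $S$ contains each element of $U$ independently with probability $p$. A view $h$ is \emph{$d$-stable} (with respect to $U$) if
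$$\Pr_{S\sim U_{1/d}}[h(S)\ne h(\emptyset)]\le 1/10 .$$
At a stable view, all buckets can be examined together.

\begin{claim}\label{clm:probe}{\bf Probing\ }
Let $d\ge2$ and $L$ be positive integers. There is a non-adaptive procedure $\Probe(h,U,d)$ that makes $4dL+1$ queries to a view $h$ and \emph{declares} some buckets of $U$. Except with probability $O(m)e^{-\Omega(L)}$:
\begin{itemize}
\item it declares no irrelevant bucket;
\item it declares every $v\in U$ such that $h(\emptyset)\ne h(\{v\})$ and both $h$ and $h^v$ are $d$-stable.
\end{itemize}
\end{claim}
\begin{proof}
Query $h(\emptyset)$, and $h(S)$ for $4dL$ independent sets $S\sim U_{1/d}$. Let $a_v$ be the fraction of sets with $h(S)\ne h(\emptyset)$ among those that contain $v$, and $b_v$ the same fraction among those that do not. Declare $v$ if $a_v-b_v\ge0.3$.

By~\eqref{eq:chernoff} and Hoeffding's inequality, except with the stated probability, each of these fractions is taken over at least $2L$ sets and lies within $0.1$ of the corresponding conditional probability. If $v$ is irrelevant, the two conditional probabilities are equal, so $v$ is not declared.

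Now let $v$ be as in the second item. Conditioning on $v\notin S$ at most doubles probabilities. Hence for $S\sim(U\setminus\{v\})_{1/d}$, each of the events $h(S)\ne h(\emptyset)$ and $h(S\cup\{v\})\ne h(\{v\})$ has probability at most $0.2$. The conditional probabilities estimated by $a_v$ and $b_v$ are therefore at least $0.8$ and at most $0.2$, respectively, and $v$ is declared.
\end{proof}

The difficulty is that a bucket may exert all of its influence at rare views that are stable only for large $d$. We cannot afford an expensive probe at every view. Nor can we test stability one round ahead, because $U$ is not yet known at that time. Instead we collect sensitive edges in advance, and walk from them to unstable views once $U$ is known.

A \emph{scout} is a pair $(g,u)$ consisting of a random view and an independent uniform $u\in[m]$, for which we query $g(\emptyset)$ and $g(\{u\})$. These queries do not depend on $U$. The scout is \emph{useful} if $u\in U$ and $g(\emptyset)\ne g(\{u\})$.

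\begin{claim}\label{clm:scout}{\bf Scouting\ }
Fix $U$, $d\ge4$, and a set $\mathcal E$ of views none of which is $(d/2)$-stable. Let $(g,u)$ be a scout, and draw $R\sim(U\cap[u-1])_{2/d}$. Then
$$\Pr[(g,u)\text{ is useful and }g^R\in\mathcal E]\ \ge\ \frac d{20m}\,\Pr[g\in\mathcal E].$$
\end{claim}
\begin{proof}
The pair $(u,R)$ is independent of $g$, so $h=g^R$ is a random view that is independent of $(u,R)$. The scout is useful exactly when $u\in U$ and $h(R)\ne h(R\cup\{u\})$.

Fix $h\in\mathcal E$ and draw $S\sim U_{2/d}$. Add the elements of $S$ to the empty set in increasing order. If $h(S)\ne h(\emptyset)$, then one of these steps changes the value of $h$. A union bound over the element added in that step gives
$$\frac1{10}<\Pr[h(S)\ne h(\emptyset)]\le\frac 2d\cdot m\cdot\Pr_{u,R}\big[u\in U\text{ and }h(R)\ne h(R\cup\{u\})\big].$$
Averaging over $h$ proves the claim.
\end{proof}

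\subsection{Finding the influential buckets in $r$ rounds}

\begin{lemma}\label{lem:find}
Let $0<\tau,\delta\le1/2$. There is an $r$-round algorithm that makes
$$O\Big(\big(m\,\tau^{-1/r}+\sqrt m/\tau\big)\log^4\frac{m}{\tau\delta}\Big)$$
queries and, with probability at least $1-\delta$, declares every bucket of influence at least $\tau$ and no irrelevant bucket.
\end{lemma}
\begin{proof}
We may assume $r\le\lceil\log(1/\tau)\rceil$, since at that value $\tau^{-1/r}\le2$. Put $\rho=\tau^{-1/r}$ and $\tau_i=\rho^{-i}$. Let $L$ be an integer that is a sufficiently large constant multiple of $\log(m/(\tau\delta))$. Let $d_0$ and $d_1$ be the least powers of two that are at least $\max(2,\sqrt m)$ and $10m$, respectively. The \emph{scales} are the powers of two from $d_0$ to $d_1$. Every view is $d_1$-stable, because $S\sim U_{1/d_1}$ is empty with probability at least $9/10$.

The first round does two things.
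\begin{itemize}
\item For $\lceil L/\tau_1\rceil$ random views $g$, query $g(\emptyset)$ and all $g(\{v\})$. Declare $v$ if the two values ever differ.
\item For each later round $i$ and each scale $d>d_0$, query a separate batch of $\lceil Lm/(d\tau_i)\rceil$ scouts.
\end{itemize}
In round $i\ge2$, let $U$ be the set of buckets not declared so far, and run the following probes in parallel.
\begin{itemize}
\item For $\lceil L/\tau_i\rceil$ new random views $g$, run $\Probe(g,U,d_0)$.
\item For each scale $d>d_0$ and each useful scout $(g,u)$ in batch $(i,d)$, draw $R$ as in Claim~\ref{clm:scout} and run $\Probe(g^R,U,d)$.
\end{itemize}
If some batch $(i,d)$ has more than $4Lm\rho/d$ useful scouts, the algorithm halts instead.

{\bf Query count.} The first item of round~1 costs $O(Lm\rho)$. For each $i\ge2$, the scouts cost $O(L\sqrt m/\tau)$, the probes at scale $d_0$ cost $O(L^2\sqrt m/\tau)$, and the probes at any other scale cost $O(L^2m\rho)$. There are $O(L)$ rounds and $O(L)$ scales, which gives the stated bound.

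{\bf Correctness.} The number of probes is polynomial in $m$, $1/\tau$ and $L$, so with probability at least $1-\delta/2$ all of them behave as in Claim~\ref{clm:probe}. In particular, no irrelevant bucket is declared. We show by induction that, with high probability, every bucket still undeclared after round $i$ has influence below $\tau_i$. In round~1, a bucket of influence at least $\tau_1$ is missed with probability at most $e^{-L}$.

Consider round $i\ge2$. The set $U$ is independent of the scouts reserved for this round. Fix it, and assume that its members have influence below $\tau_{i-1}$. A scout is then useful with probability at most $\tau_{i-1}$. Batch $(i,d)$ thus contains in expectation at most $2Lm\rho/d$ useful scouts. This last quantity is at least $L/10$, so by~\eqref{eq:chernoff} the batch causes a halt with probability $e^{-\Omega(L)}$.

Fix $v\in U$ with $\Inf(B_v)\ge\tau_i$. For a view $g$ with $g(\emptyset)\ne g(\{v\})$, let $d(g)$ be the least scale at which both $g$ and $g^v$ are stable. Let $\mathcal E_{d_0}$ be the set of such views with $d(g)=d_0$. For $d>d_0$, let $\mathcal E_d$ be the set of such views for which $d(g)=d$ and $g$ itself is not $(d/2)$-stable.

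If $d(g)=d>d_0$, then at least one of $g$ and $g^v$ is not $(d/2)$-stable. The map $g\mapsto g^v$ preserves the distribution of $g$, the condition $g(\emptyset)\ne g(\{v\})$, and the value $d(g)$. Therefore
$$\sum_d\Pr[g\in\mathcal E_d]\ \ge\ \Inf(B_v)/2\ \ge\ \tau_i/2 .$$

Any call $\Probe(h,U,d)$ with $h\in\mathcal E_d$ declares $v$. The new views and the scouts are independent trials, each of which may produce such a call. By Claim~\ref{clm:scout}, their success probabilities add up to at least
$$\frac L{\tau_i}\Pr[g\in\mathcal E_{d_0}]+\sum_{d>d_0}\frac{Lm}{d\tau_i}\cdot\frac d{20m}\Pr[g\in\mathcal E_d]\ \ge\ \frac L{40}.$$
So all trials fail with probability at most $e^{-L/40}$. A union bound over rounds, scales and buckets completes the induction, and $\tau_r=\tau$.
\end{proof}

\subsection{Reducing junta testing to finding buckets}

Let $k\ge2$. By adding dummy variables we may assume $n>2k$. Put $H=100(1+\ln k)$ and $p=1-(1-1/k)^k\le3/4$. The tester runs the following tests and accepts if none of them rejects.
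\begin{itemize}
\item {\bf Exact test.} Assign the variables independently and uniformly to $100k^2$ classes. Repeat $\lceil\log k\rceil+7$ times: assign the classes independently and uniformly to $4k$ buckets, and apply Lemma~\ref{lem:find} with $\tau=\eps/(4\sqrt kH)$. Reject if more than $k$ classes lie in a declared bucket in every repetition.
\item {\bf Counting tests.} For each integer $0\le j\le\frac12\log k$, put $m=4^j$ and $t=k/2^j$. Repeat $K=\Theta(\log k)$ times: assign the variables independently and uniformly to $k$ parts, and apply Lemma~\ref{lem:find} to the first $m$ parts with $\tau=\eps/(4tH)$. Reject if the average number of declared buckets exceeds $mp+\sqrt m/16$.
\end{itemize}
All $O(\log^2k)$ applications of the lemma run in parallel, in the same $r$ rounds. We choose $\delta$ so that they all succeed with probability at least $0.99$, and assume below that they do.

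For a fixed set $W$ of variables, the number of buckets in a counting test that meet $W$ has mean $m(1-(1-1/k)^{|W|})$. Its variance is at most $m$, because $(1-2/k)^{|W|}\le(1-1/k)^{2|W|}$ shows that distinct buckets are negatively correlated. By Chebyshev's inequality, the average of $K$ independent copies of a variable with variance at most $m$ deviates from its mean by $\sqrt m/16$ or more with probability at most $256/K$. We choose $K$ so that these probabilities, summed over $j$, are at most $0.01$.

\begin{claim}
If $f$ is a $k$-junta, the tester accepts with probability at least $0.97$.
\end{claim}
\begin{proof}
In one repetition of the exact test, a class without relevant variables shares its bucket with a relevant variable with probability at most $1/4$. The probability that some such class is counted is at most $100k^2\cdot4^{-\log k-7}<0.01$. In a counting test, only buckets that meet the set of relevant variables are declared, and their expected number is at most $mp$. So some counting test rejects with probability at most $0.01$.
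\end{proof}

\begin{claim}
If $f$ is $\eps$-far from $k$-juntas, the tester rejects with probability at least $0.98$.
\end{claim}
\begin{proof}
Number the variables in order of decreasing influence. Suppose first that $\Inf(\{k+s\})\ge\eps/(2sH)$ for some $s\in[k]$.

If $s<2\sqrt k$, then the first $k+1$ variables have influence at least $\eps/(4\sqrt kH)$. With probability at least $0.99$ they fall into distinct classes. Every bucket containing one of them is declared, so the exact test rejects.

If $s\ge2\sqrt k$, one of the counting tests has $t\le s<2t$. In that test every bucket meeting $[k+s]$ is declared. The expected number of such buckets exceeds $mp$ by
$$m(1-1/k)^k\big(1-(1-1/k)^s\big)\ \ge\ \frac m4\cdot\frac t{2k}\ =\ \frac{\sqrt m}8,$$
so the test rejects with probability at least $0.99$.

Now suppose that there is no such $s$, and let $W=[n]\setminus[2k]$. By~\eqref{eq:far} and subadditivity,
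$$\Inf(W)\ \ge\ \eps-\sum_{s=1}^k\frac\eps{2sH}\ \ge\ \frac\eps2,$$
while each variable in $W$ has influence at most $b=\eps/(2kH)$. Let $B$ be the single bucket in a repetition of the counting test with $j=0$, and put $Y=\Inf(B\cap W)$. The $k$ parts are identically distributed and cover $W$, so $\E Y\ge\eps/(2k)$.

Let $Y_i=\Inf((B\cap W)\setminus\{i\})$. By~\eqref{eq:fourier} we have $0\le Y-Y_i\le b$ and $\sum_i(Y-Y_i)\le Y$. Since $Y_i$ does not depend on whether $i\in B$, the Efron--Stein inequality~\cite[Theorem~3.1]{blm} gives
$$\mathrm{Var}\,Y\le\sum_i\E(Y-Y_i)^2\le b\,\E Y .$$
Hence $\Pr[Y<\eps/(4k)]\le4b/\E Y\le4/H\le0.04$. So with probability at least $0.96\ge p+1/8$, the bucket $B$ has influence at least $\eps/(4k)$ and is declared. The test with $j=0$ then rejects with probability at least $0.99$.
\end{proof}

A counting test has $m=k^2/t^2$ with $t\ge\sqrt k$. By Lemma~\ref{lem:find} it costs
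$$\widetilde O\Big(\frac{k^2}{t^2}\Big(\frac t\eps\Big)^{1/r}+\frac kt\cdot\frac t\eps\Big),$$
which is largest at $t=\sqrt k$. The exact test obeys the same bound with $t=\sqrt k$. This completes the proof of the upper bound.

\begin{theorem}\label{thm:upper}
For all $k\ge2$, $r\ge1$ and $0<\eps\le1/2$, there is an $r$-round tester for $k$-juntas that makes $\widetilde O\big(k(\sqrt k/\eps)^{1/r}+k/\eps\big)$ queries.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Throughout this section $k$ is sufficiently large and $2^{-k^{1/3}}\le\eps\le1/160$. Put $a=\lceil\log(16k/\eps)\rceil$, and note that $a\le\sqrt k$. Our hard functions have at most $2k$ variables, and the bounds extend to all $n\ge2k$ by adding dummy variables. The first $a$ input bits form an \emph{address} $\alpha$. The following claim will be used twice.

\begin{claim}\label{clm:far}
Let $f(\alpha,\cdot)$, for $\alpha\in\zo^a$, be independent random functions of the same at most $2k$ variables. Suppose that for each $\alpha$ and each set $J$ of at most $k$ of these variables, the expected distance from $f(\alpha,\cdot)$ to the nearest function that depends only on $J$ is at least $2\eps$. Then $f$ is $\eps$-far from $k$-juntas with probability $1-o(1)$.
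\end{claim}
\begin{proof}
Fix $J$. The distance from $f$ to the nearest function of $\alpha$ and the variables in $J$ is the average of these $2^a$ independent distances. By~\eqref{eq:chernoff} it is at most $\eps$ with probability at most $e^{-\eps2^a/4}\le e^{-4k}$. There are at most $2^{2k}$ choices of $J$, and every $k$-junta is such a function for one of them.
\end{proof}

\subsection{Functions with $r+1$ levels of variables}\label{sec:levels}

Let $N=2(k-a)$, so that $k\le N\le2k$. Put
$$\rho=\Big(\frac{\sqrt N}{16\eps}\Big)^{1/r},\qquad \tau_i=\rho^{-i}\quad(0\le i\le r),\qquad \tau_\infty=0 .$$
We define two distributions, $\YES$ and $\NO$, on functions $f:\zo^a\times\zo^N\to\zo$. All of the following choices are independent.
\begin{itemize}
\item Each variable $v\in[N]$ receives a \emph{level} $\ell(v)\in\{0,\dots,r,\infty\}$. Each of the levels $0,\dots,r-1$ has probability $1/(4r)$. Level $r$ has probability $1/4-5/\sqrt N$ under $\YES$ and $1/4+5/\sqrt N$ under $\NO$. The remaining probability goes to $\infty$.
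\item Each pair $(v,\alpha)$ receives a uniform \emph{mark} $u_{v,\alpha}\in(0,1]$. We call $v$ \emph{active} at $\alpha$ if $u_{v,\alpha}\le\tau_{\ell(v)}$.
\item For each $\alpha$, the function $f(\alpha,\cdot)$ is a uniformly random Boolean function of the variables active at $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:yesno}
A function drawn from $\YES$ is a $k$-junta with probability at least $0.99$. A function drawn from $\NO$ is $\eps$-far from $k$-juntas with probability at least $0.95$.
\end{lemma}
\begin{proof}
Let $V$ be the set of variables of finite level. Its size has mean $N/2\mp5\sqrt N$ and variance at most $N/4$. Under $\YES$, Chebyshev's inequality gives $|V|\le N/2=k-a$ with probability at least $0.99$, and then $f$ is a $k$-junta.

Under $\NO$, with probability at least $0.96$ we have $|V|\ge N/2+2.5\sqrt N\ge k+\sqrt N$. Fix such levels, and a set $J$ of at most $k$ variables. At any address, some variable $v\in V\setminus J$ is active with probability at least
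$$1-(1-\tau_r)^{\sqrt N}\ \ge\ 1-e^{-16\eps}\ \ge\ 8\eps .$$
In that case $f(\alpha,\cdot)$ changes along half of the edges in direction $v$, in expectation. A function that does not depend on $v$ errs at one end of each such edge, so the expected distance is at least $1/4$. Claim~\ref{clm:far} now applies.
\end{proof}

\subsection{Lower bound for $r$-round testers}\label{sec:rounds}

The two distributions differ only in the frequency of level $r$, and telling them apart requires seeing the levels of $\Omega(N)$ variables. We show that in round $i$, the variables of level $i-1$ allow the tester to see only about $1/\rho$ other levels per query.

\begin{theorem}\label{thm:rounds}
For $1\le r\le k$, every $r$-round tester for $k$-juntas makes
$$\Omega\left(\frac{k\,(\sqrt k/\eps)^{1/r}}{r^2\log(k/\eps)}\right)$$
queries.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:yesno}, a tester accepts with probability at least $0.66$ under $\YES$ and at most $0.39$ under $\NO$. Fixing its coins, we get a deterministic $r$-round algorithm whose acceptance probabilities differ by at least $0.27$. Let $Q$ be its query complexity, and put
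$$\lambda=\ln(100rQ^2),\qquad w_i=4r\lambda/\tau_{i-1}\quad(1\le i\le r).$$

{\bf Extra information.}
A referee watches the algorithm and keeps a record, which includes all answers. The referee can \emph{open} a pair $(v,\alpha)$, which records its mark. It can also \emph{expose} a variable, which records its level and all of its marks. A variable is \emph{fresh at $\alpha$} if it is not exposed and $(v,\alpha)$ is not open. After the algorithm submits its $i$th batch, the referee proceeds as follows.
\begin{enumerate}
\item Form a graph on all queries submitted so far. Join two queries if they have the same address $\alpha$ and differ in at most $w_i$ variables that are fresh at $\alpha$. Choose a spanning forest.
\item For each forest edge, with address $\alpha$ say, open $(v,\alpha)$ for every fresh variable $v$ in which its endpoints differ. Then expose every $v$ for which a newly opened mark is at most $\tau_i$.
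\item Expose all variables of level $i-1$.
\item \emph{Abort} if two queries with the same address lie in different components and do not differ in any exposed variable active at that address. Otherwise, answer the batch.
\end{enumerate}
We claim that the following hold at the start of round $i$, unless the referee has aborted.
\begin{itemize}
\item[(a)] All variables of level less than $i-1$ are exposed. If $(v,\alpha)$ is open and $v$ is not exposed, then $u_{v,\alpha}>\tau_{i-1}$.
\item[(b)] Given the record, the levels of the unexposed variables and their unopened marks are all independent. The marks are uniform, and the levels have their original distribution conditioned on being at least $i-1$.
\end{itemize}
Both statements are clear for $i=1$. Steps 2 and 3 establish (a) for round $i+1$. They also establish (b), since step 2 selects variables by their marks alone, and step 3 tells us only that the remaining variables are not of level $i-1$. It remains to check that the answers do not disturb (b).

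Call two queries \emph{equivalent} if they have the same address and agree on all variables active there. Given the levels and marks, the answers consist of one independent uniform bit per equivalence class. If there is no abort, then queries in different components are inequivalent. If two queries in the same component differ in $v$, then so do the endpoints of some forest edge between them. After step 3, such a $v$ is either exposed, or has level at least $i$ and an open mark larger than $\tau_i$, in which case it is inactive. The record therefore determines the equivalence relation. So the answers carry no further information about levels or marks, and they can be generated from the record and fresh coins.

{\bf Aborts are rare.}
Two queries with the same address in different components differ in more than $w_i$ variables that were fresh at the start of the round. By (b), each of these variables independently has level $i-1$ and is active at that address with probability at least $\tau_{i-1}/(4r)$. If one of them does, it is exposed in step 3. The pair thus causes an abort with probability at most $e^{-w_i\tau_{i-1}/(4r)}=e^{-\lambda}$. Summing over pairs and rounds, the referee aborts with probability at most $0.01$.

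{\bf Few levels are seen.}
Step 2 of round $i$ opens at most $Qw_i$ pairs. By (b), each of their marks is at most $\tau_i$ with probability $\tau_i$. The expected number of variables exposed in step 2, over all rounds, is therefore at most
$$\sum_{i=1}^rQw_i\tau_i=4r^2\lambda Q/\rho .$$
Suppose this is at most $10^{-7}N$. Then with probability at least $0.99$, at most $10^{-5}N$ variables are exposed in step~2.

Now generate the record step by step, using (b). The levels $0,\dots,r-1$ have the same probabilities under $\YES$ and $\NO$, and step 3 exposes only such levels. The two processes thus differ in just one place: when a variable exposed in step 2 has level at least $r$, we must decide between $r$ and $\infty$. These decisions can be read from a stream of independent bits, whose mean is $1/3-20/(3\sqrt N)$ under $\YES$ and $1/3+20/(3\sqrt N)$ under $\NO$.

The Kullback--Leibler divergence between bits of means $\theta$ and $\theta'$ is at most $(\theta-\theta')^2/(\theta'(1-\theta'))$ nats, which here is at most $900/N$. By Pinsker's inequality, the first $\lfloor10^{-5}N\rfloor$ bits of the two streams have total variation distance at most $0.07$. The acceptance probabilities consequently differ by at most $0.07+2(0.01+0.01)<0.27$, a contradiction.

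Hence $Q\lambda=\Omega(N\rho/r^2)$. Either $Q\ge N\rho$, or $\lambda=O(\log(k/\eps))$. Since $N\rho\ge k(\sqrt k/\eps)^{1/r}/16$, the theorem follows in both cases.
\end{proof}

\subsection{Lower bound for fully adaptive testers}\label{sec:adaptive}

For the second term of~\eqref{eq:main} we use the following result of Valiant and Valiant~\cite{vv}; see also Wu and Yang~\cite{wy}. Consider distributions in which every nonzero probability is at least $1/M$. Estimating the support size of such a distribution to within $M/10$, with probability $9/10$, requires $\Omega(M/\log M)$ independent samples. We may take the domain to be $[M]$, because an estimator can give each new element that it sees a random unused label from $[M]$.

\begin{theorem}\label{thm:adaptive}
Every tester for $k$-juntas, with any number of rounds, makes $\Omega\big(k/(\eps\log k)\big)$ queries.
\end{theorem}
\begin{proof}
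Let $M=\lfloor k/2\rfloor$, and let $D$ be a distribution on $[M]$ as above, with support size $s$. Fix an integer $0\le j\le M$. For each address $\alpha$ independently, define a function $\varphi_\alpha$ on $\zo^M$ as follows. With probability $160\eps$, draw $v\sim D$ and put $\varphi_\alpha(y)=y_v$; otherwise put $\varphi_\alpha=0$. Let
$$f(\alpha,y,z)=\varphi_\alpha(y)\oplus z_1\oplus\dots\oplus z_{k-a-j}.$$
If $s\le j$, then $f$ is a $k$-junta.

Suppose that $s\ge j+M/20$, and let $J$ be a set of at most $k$ of the variables in $y$ and $z$. If $J$ misses a variable of $z$, then $f(\alpha,\cdot)$ has distance $1/2$ from every function of $J$. Otherwise $J$ contains at most $a+j$ variables of $y$, so it misses at least $M/20-a\ge M/40$ elements of the support. With probability at least $160\eps/40$, the function $\varphi_\alpha$ is one of the missed variables, and the distance is again $1/2$. By Claim~\ref{clm:far}, $f$ is $\eps$-far from $k$-juntas with probability $1-o(1)$.

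We can run a $Q$-query tester on $f$ by choosing $\varphi_\alpha$ only when $\alpha$ is first queried. This uses at most $160\eps Q$ samples from $D$ in expectation, and we stop the run if it needs more than $100$ times that many. The result distinguishes $s\le j$ from $s\ge j+M/20$ with probability at least $0.64$. Amplify this by a constant number of repetitions, and apply it to $j=\lfloor iM/20\rfloor$ for $i=0,\dots,20$. With probability at least $9/10$, the least accepted $j$ is within $M/10$ of $s$. We have used $O(\eps Q)$ samples, so $\eps Q=\Omega(M/\log M)$.
\end{proof}

\begin{corollary}
Equation~\eqref{eq:main} holds for every $r\ge1$. For fixed $\eps\le1/160$, the number of rounds needed to test $k$-juntas with $k(\log k)^{O(1)}$ queries is $\Theta(\log k/\log\log k)$.
\end{corollary}
\begin{proof}
The upper bound in~\eqref{eq:main} is Theorem~\ref{thm:upper}. For $r\le\log(k/\eps)$, the lower bound follows from Theorems~\ref{thm:rounds} and~\ref{thm:adaptive}. For larger $r$ we have $(\sqrt k/\eps)^{1/r}\le2$, and Theorem~\ref{thm:adaptive} suffices. Finally, $k^{1/(2r)}$ is polylogarithmic in $k$ exactly when $r=\Omega(\log k/\log\log k)$.
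\end{proof}

\section{Conclusion and future work}

Our bounds leave several questions open.
\begin{itemize}
\item They are tight only up to factors polynomial in $\log(k/\eps)$. In particular, we do not know how many rounds are needed to reach the exact optimum of $\Theta(k\log k)$ queries for constant~$\eps$.
\item Our tester has two-sided error, and the counting tests use this in an essential way: they estimate the number of relevant variables without finding $k+1$ of them. What is the tradeoff for testers that must always accept a $k$-junta?
\item Finding the relevant variables is also the first step of many testers for subclasses of juntas. For $k$-parities one round is already optimal, while for all $k$-juntas every constant number of rounds loses a polynomial factor. It would be interesting to know which other classes behave in which way.
\end{itemize}

\begin{thebibliography}{CSTWX18}

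\bibitem[ABRW16]{abrw}
A.~Ambainis, A.~Belovs, O.~Regev, and R.~de~Wolf.
Efficient quantum algorithms for (gapped) group testing and junta testing.
In \emph{Proc.\ SODA}, 2016.

\bibitem[AS07]{as}
A.~At{\i}c{\i} and R.~Servedio.
Quantum algorithms for learning and testing juntas.
\emph{Quantum Information Processing}, 6(5), 2007.

\bibitem[BBM12]{bbm}
E.~Blais, J.~Brody, and K.~Matulef.
Property testing lower bounds via communication complexity.
\emph{Computational Complexity}, 21(2), 2012.

\bibitem[BGMW12]{bgmw}
H.~Buhrman, D.~Garc\'ia-Soriano, A.~Matsliah, and R.~de~Wolf.
The non-adaptive query complexity of testing $k$-parities.
arXiv preprint, September 2012.

\bibitem[BH26]{bh}
N.~Bshouty and G.~Haddad.
Classes testable with $O(1/\epsilon)$ queries for $\epsilon$ below an $n$-independent threshold.
arXiv:2604.05615, 2026.

\bibitem[Bla08]{blais08}
E.~Blais.
Improved bounds for testing juntas.
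In \emph{Proc.\ RANDOM}, 2008.

\bibitem[Bla09]{blais09}
E.~Blais.
Testing juntas nearly optimally.
In \emph{Proc.\ STOC}, 2009.

\bibitem[BLM13]{blm}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem[CG04]{cg}
H.~Chockler and D.~Gutfreund.
A lower bound for testing juntas.
\emph{Information Processing Letters}, 90(6), 2004.

\bibitem[CG17]{canonnegur}
C.~Canonne and T.~Gur.
An adaptivity hierarchy theorem for property testing.
In \emph{Proc.\ CCC}, 2017.

\bibitem[CSTWX18]{cstwx}
X.~Chen, R.~Servedio, L.-Y.~Tan, E.~Waingarten, and J.~Xie.
Settling the query complexity of non-adaptive junta testing.
\emph{Journal of the ACM}, 65(6), 2018.

\bibitem[FKRSS04]{fkrss}
E.~Fischer, G.~Kindler, D.~Ron, S.~Safra, and A.~Samorodnitsky.
Testing juntas.
\emph{Journal of Computer and System Sciences}, 68(4), 2004.

\bibitem[LMSV11]{lmsv}
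S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: a method for solving graph problems in MapReduce.
In \emph{Proc.\ SPAA}, 2011.

\bibitem[Sa\u{g}18]{saglam}
M.~Sa\u{g}lam.
Near log-convexity of measured heat in (discrete) time and consequences.
In \emph{Proc.\ FOCS}, 2018.

\bibitem[STW15]{stw}
R.~Servedio, L.-Y.~Tan, and J.~Wright.
Adaptivity helps for testing juntas.
In \emph{Proc.\ CCC}, 2015.

\bibitem[VV11]{vv}
G.~Valiant and P.~Valiant.
Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs.
In \emph{Proc.\ STOC}, 2011.

\bibitem[WY19]{wy}
Y.~Wu and P.~Yang.
Chebyshev polynomials, moment matching, and optimal estimation of the unseen.
\emph{Annals of Statistics}, 47(2), 2019.

\end{thebibliography}

\end{document}
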